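\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\title[The Dyson series at critical coupling]{The heat kernel of the
$D=11$ supermembrane with and without winding: the Dyson series at
critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Regularized supermembrane, BFSS matrix model, Dyson series,
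trace ideals, eigenvalue asymptotics, matrix Feynman-Kac formula.}

\begin{document}
\begin{abstract}
We determine the exact range of convergence of the Dyson series that
expands the heat kernel of a regularized supermembrane about its
bosonic part. With non-trivial winding the series converges in trace
norm, up to the optimal quadratic growth of the perturbation. Without
winding, a case left open by Boulton and Restuccia, the
supersymmetric coupling lies exactly on the circle of convergence. We
show that, for every gauge group $SU(\kappa)$, the series still
converges there in the strong topology. On physical states it
converges in Hilbert-Schmidt norm with weight $\langle x\rangle^{-s}$
if and only if $s>9(\kappa-1)/2$, and the trace of its $n$th partial
sum is asymptotic to an explicit multiple of $n^{9(\kappa-1)}$. An
absolutely convergent matrix Feynman-Kac formula follows.
\end{abstract}

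\maketitle

\section{Introduction}

The regularized hamiltonian of the $D=11$ supermembrane is a
Schr\"odinger operator $H=H_B+V_F$ on $L^2(\R^N;\C^d)$, with a scalar
bosonic part $H_B$ and a fermionic matrix potential $V_F$ that is
linear in the coordinates. For a Minkowski target it was derived in
\cite{dWHN}. It then coincides with the BFSS hamiltonian \cite{BFSS}
and has spectrum $[0,\infty)$, \cite{dWLN}. For the compactified
supermembrane with non-trivial winding (CSNW), the bosonic potential
grows at least quadratically and the spectrum is discrete. Boulton
and Restuccia \cite[Theorem~2]{BR} used this growth to expand the
heat semigroup about $e^{-H_Bt}$. For perturbations of order
$|x|^\alpha$ with $\alpha<2$, they proved that the Dyson series
converges in the von Neumann-Schatten class $\CC_r$ when
$r>2N/(2-\alpha)$. They left the Minkowski case open, including the
existence of a path integral for it; see also \cite{GR}.

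The general theory now reaches perturbations of relative bound less
than one. Trace norm results go back to \cite{ANB,Zag}, and
non-self-adjoint generators are treated in \cite{Bou,BD}. Desio and
Seiringer \cite[Theorem~2]{DS} obtain a norm convergent Dyson series
for every symmetric perturbation of relative form bound less than
one. None of this applies to the Minkowski supermembrane. There the
relative form bound of $V_F$ equals one, and every term of the series
is compact although $e^{-Ht}$ is not.

The purpose of this paper is to settle that critical case. We insert
a coupling constant, $H_g=H_B+gV_F$, and compare $H_g$ with the
\emph{scalar} operator $H_B-|g|\,\|V_F(x)\|$. Two facts make the
comparison effective. The scalar operator dominates the Dyson series
term by term. Moreover, it is still bounded below at $g=1$, where it
confines states to a neighbourhood of the commuting matrices,
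uniformly in the way their eigenvalues cluster
(Lemma~\ref{coercive}).

The main results are in Section~4. For a Hermitian Lipschitz
perturbation, Theorem~\ref{general} gives the exact radius of
convergence and a necessary and sufficient condition for convergence
at the two real endpoints. Its first part, which concerns the
interior of the disc, is close to the known results above. It
contains \cite[Theorem~2]{BR} with $r=1$ and reaches the optimal
exponent $\alpha=2$ (Corollary~\ref{csnw}). Theorem~\ref{mink} treats
the Minkowski model with gauge group $SU(\kappa)$. The partial sums
$S_n(t)$ converge strongly to $e^{-Ht}$, and we find exactly which
power weights turn this into Hilbert-Schmidt convergence. With
$\nu=9(\kappa-1)$, we also prove that on physical states
\begin{equation}\label{main}
 \Tr S_n(t)\sim\frac{256^{\kappa-1}}{\kappa!}\,
 \frac{v_\kappa\,(n/t)^{\nu}}{(4\pi t)^{\nu/2}},\qquad n\to\infty,
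\end{equation}
where $v_\kappa$ is the volume of an explicit convex body.

The right side of \eqref{main} is the Boltzmann partition function of
$\kappa$ free particles with $256$ polarizations each, with the
centre of mass removed, in a region of size $n/t$. Truncating the
series thus acts as an infrared cutoff for a gas of supergravitons.
That the BFSS partition function diverges with the volume of the flat
directions was argued on physical grounds in \cite{CW}. We know of no
earlier proof of the order or of the coefficient of this divergence.

Several ingredients are borrowed. Confinement by transverse
zero-point energy is due to Simon \cite{Sim83} and L\"uscher
\cite{Lus}, and a scalar two-dimensional model with a critical
coupling is studied in \cite{BEKT}. Our trial states follow
\cite{dWLN}. The reduction to free motion far out in the valleys
appears in \cite{Kon,HH}. Estimates that cover all cluster regions
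were recently used to prove uniqueness of the threshold state
\cite{OAI} and asymptotic completeness \cite{Qi}. Those works argue
by induction on $\kappa$ and rely on the supercharges. We need
instead a count of states per unit volume of the valleys, and we
obtain it without either device.

Section~2 describes the models and proves the confinement estimate.
Section~3 contains the comparison of kernels and the eigenvalue
asymptotics. The Feynman-Kac formula is derived in Section~5.

\section{The regularized hamiltonians}

Throughout, $h_0=-\Delta+V_B$ is a scalar operator with $V_B\geq0$
continuous, and $H_B=h_0\otimes\mathbb{I}$. Scalar operators act on
vectors componentwise. We write $T[\psi]$ for the quadratic form of
$T$, and realize semibounded operators as Friedrichs extensions from
$C_c^\infty$. The positive constants $C,c$ may depend on $\kappa$,
and $\asymp$ denotes two-sided bounds with such constants. We often
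use the localization formula \cite[Theorem~3.2]{CFKS}: if $T$ is a
Schr\"odinger operator and $\sum\chi_i^2=1$, then
\begin{equation}\label{ims}
 T[\psi]=\sum_iT[\chi_i\psi]-\int\sum_i|\nabla\chi_i|^2|\psi|^2 .
\end{equation}

\subsection{The model with winding}
We need only two properties of the CSNW potential, which is written
out in \cite[\S2]{BR}. There are $M>0$ and a unit vector $e$ such
that
\begin{equation}\label{wind}
\begin{aligned}
 V_B(x)&\geq M|x|^2&&\text{for all }x,\\
 V_B(x)&\leq CR^2&&\text{for }|x-Re|\leq1,\ R\geq1.
\end{aligned}
\end{equation}
The first is \cite[Lemma~1]{BR}, with the additive constant absorbed
in $V_B$; see also \cite[\S4.4]{BGR}. For the second, take $e$ along
the first transverse matrix. Up to a constant, $V_B$ is a sum of
squared moduli of polynomials that are affine in this matrix.

\subsection{The model without winding}
Let $\kappa\geq2$, and let $\fg$ be the space of traceless Hermitian
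$\kappa\times\kappa$ matrices, with inner product $\tr(uv)$ and
orthonormal basis $(T_a)$. A configuration is
$x=(X_1,\dots,X_9)\in\fg^9=\R^N$, and $x_{jk}\in\C^9$ is the vector
of its $(j,k)$ entries. Put $F(x)=(i[X_m,X_n])_{m<n}$. The
hamiltonian of \cite{dWHN}, in units where the kinetic term is
$-\Delta$, has
\[
 V_B(x)=|F(x)|^2,\qquad
 V_F(x)=\sum\Gamma^m_{\alpha\beta}\tr\big(T_a[X_m,T_b]\big)\,
 \theta^a_\alpha\theta^b_\beta .
\]
Here the $\Gamma^m$ are real symmetric $16\times16$ Dirac matrices.
The Hermitian operators $\theta^a_\alpha$ satisfy
$\{\theta^a_\alpha,\theta^b_\beta\}=\delta^{ab}\delta_{\alpha\beta}$
and act irreducibly on $\C^d$, $d=2^{8(\kappa^2-1)}$. Since $V_F$ is
linear and vanishes only at $x=0$, the function $w(x)=\|V_F(x)\|$ is
a norm on $\R^N$. We set $h_\gamma=h_0-\gamma w$.

The group $G=SU(\kappa)$ acts on $\R^N$ by conjugation,
$x\mapsto U\cdot x$. It acts on $\C^d$ by the representation $\sigma$
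with generators
$\frac12\sum\tr(T_a[\xi,T_b])\theta^a_\alpha\theta^b_\alpha$,
$\xi\in\fg$. The physical states, or \emph{singlets}, are those with
$\psi(U\cdot x)=\sigma(U)\psi(x)$. Let $\T\subset G$ be the diagonal
torus.

The diagonal configurations form a subspace $\ft\subset\R^N$ of
dimension $\nu=9(\kappa-1)$. For $z\in\ft$ we denote the diagonal
entries by $z_1,\dots,z_\kappa\in\R^9$ and put
$\omega_{jk}=\omega_{jk}(z)=|z_j-z_k|$. For any $y\in\R^N$,
\begin{equation}\label{expand}
 F(z+y)_{jk}=i\,(z_j-z_k)\wedge y_{jk}+F(y)_{jk}.
\end{equation}
The first lemma is the familiar computation of the fermionic vacuum,
cf.\ \cite{dWLN}.

\begin{lemma}\label{fermi}
For $z\in\ft$ we have $w(z)=16\sum_{j<k}\omega_{jk}$. If the $z_j$
are distinct, then the lowest eigenvalue of $V_F(z)$ is $-w(z)$, it
has multiplicity $d_0=2^{8(\kappa-1)}$, and the gap above it is
$2\min_{j<k}\omega_{jk}$. The torus $\T$ acts trivially on the range
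of the corresponding eigenprojection $P(z)$.
\end{lemma}

\begin{proof}
For each pair $j<k$, the operators
$b_\alpha=\sum_a\theta^a_\alpha(T_a)_{jk}$ are sixteen annihilation
operators. They contribute $2b^*\big((z_j-z_k)\cdot\Gamma\big)b$ to
$V_F(z)$, and $(\xi_j-\xi_k)(b^*b-8)$ to the generator associated
with a diagonal $\xi$. The matrix $(z_j-z_k)\cdot\Gamma$ has
eigenvalues $\pm\omega_{jk}$, each eight times. Hence the energy of
the pair ranges from $-16\omega_{jk}$ to $16\omega_{jk}$ in steps of
$2\omega_{jk}$. Its ground state is unique and has $b^*b=8$. The
$16(\kappa-1)$ diagonal fermions do not occur in $V_F(z)$, and they
account for the multiplicity.
\end{proof}

The commuting configurations form the closed cone $\CZ=G\cdot\ft$.
Let $\delta(x)=\operatorname{dist}(x,\CZ)$. We say that $x=z+y$ is in
\emph{normal form} if $z\in\ft$ and $|y|=\delta(x)$. Every
configuration is conjugate to one in normal form. In that case $y$ is
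orthogonal to $\ft$ and to the orbit of $z$, that is,
\begin{equation}\label{normal}
 y_{jj}=0,\qquad (z_j-z_k)\cdot y_{jk}=0.
\end{equation}

Define an operator $\Omega(x)\geq1$ on $\fg$ by
\[
 |\Omega(x)u|^2=\big(1+\delta(x)^2\big)|u|^2+\sum_m|[X_m,u]|^2,
\]
and let it act on tuples componentwise. It is covariant under $G$.
The triangle inequality and the operator monotonicity of the square
root give
\begin{gather}
 \Omega(x')\leq(1+3|x-x'|)\,\Omega(x),\label{slow}\\
 \Omega(x)\asymp\text{multiplication of the entry $(j,k)$ by }
 1+\delta(x)+\omega_{jk}(z),\label{entry}
\end{gather}
the latter when $x=z+y$ is in normal form. We put
\[
 |v|_x^2=\langle v,\Omega(x)v\rangle,\qquad
 \Phi(x)=\langle F(x),\Omega(x)^{-1}F(x)\rangle .
\]

\begin{lemma}\label{geom}
If $x=z+y$ is in normal form, then
$\delta(x)^3\leq|y|_x^2\leq C(1+\Phi(x))$.
\end{lemma}

\begin{proof}
The first inequality holds because $\Omega\geq\delta$. By
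\eqref{expand} and \eqref{normal},
\begin{equation}\label{far}
 (\delta+\omega_{jk})|y_{jk}|\leq|F(x)_{jk}|+C\delta^2 .
\end{equation}
With \eqref{entry}, this gives $|y|_x^2\leq C(1+\Phi+\delta^3)$. It
remains to show that $\Phi\geq c\delta^3$ for $\delta\geq1$. For this
it suffices that, whenever $\delta>0$,
\begin{equation}\label{loj}
 \sum_{j,k}\frac{|F(x)_{jk}|^2}{\delta+\omega_{jk}}\geq c\,\delta^3 .
\end{equation}
Both sides are homogeneous of degree three, so we may take
$\delta=1$.

Suppose that the left side of \eqref{loj} tends to zero along normal
forms $x^n=z^n+y^n$ with $|y^n|=1$. After passing to a subsequence,
$y^n\to y$, and each difference $z^n_j-z^n_k$ either converges or
tends to infinity. Write $j\sim k$ in the first case. This is an
equivalence relation. We can therefore split $z^n=c^n+\zeta^n$ in
$\ft$, with $c^n$ constant on each class and $\zeta^n\to\zeta$.

If $j\not\sim k$, then $|F(x^n)_{jk}|=o(\omega_{jk}^{1/2})$, and
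\eqref{far} forces $y_{jk}=0$. If $j\sim k$, then \eqref{expand}
gives $F(\zeta+y)_{jk}=\lim F(x^n)_{jk}=0$. Thus $\zeta+y$ is block
diagonal and commuting, so that $c^n+\zeta+y\in\CZ$. It follows that
$\delta(x^n)\to0$, which is a contradiction.
\end{proof}

\begin{lemma}\label{coercive}
For all $\phi\in C_c^\infty(\R^N)$,
\[
 h_1[\phi]+C\|\phi\|^2\geq
 c\int\Big(\langle\nabla\phi,\Omega^{-1}\nabla\phi\rangle
 +\Phi|\phi|^2\Big).
\]
In particular, $h_1=h_0-\|V_F\|$ is bounded below.
\end{lemma}

\begin{proof}
Assume first that $\phi$ is supported in the unit ball about a point
$x^0$. By covariance we may take $x^0=z+y$ in normal form. Split
$h_0[\phi]=q_0+\sum_{j<k}q_{jk}$, where
\[
 q_0=\int|\nabla_{\ft}\phi|^2+\sum_j|F_{jj}|^2|\phi|^2,\qquad
 q_{jk}=\int|\nabla_{jk}\phi|^2+2|F_{jk}|^2|\phi|^2 .
\]
Here $\nabla_{jk}$ is the gradient in the $18$ orthonormal
coordinates
$\sqrt2\,(\operatorname{Re}x_{jk},\operatorname{Im}x_{jk})$.

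Freeze all the other coordinates and put $a=x_{jj}-x_{kk}$. Then
$F_{jk}$ equals $i\,a\wedge x_{jk}$ plus a term independent of
$x_{jk}$ and of its conjugate. So $q_{jk}$ dominates a translated
harmonic oscillator of frequency $|a|$ in $16$ variables, whose
ground energy is $16|a|$. Since $y$ has zero diagonal,
$|a|\geq\omega_{jk}(z)-C$ on the support of $\phi$. Hence
\[
 q_{jk}\geq(16\,\omega_{jk}-C)\|\phi\|^2 .
\]

Let $\eta_{jk}=(1+\delta(x^0)+\omega_{jk})^{-1}$. We apply the last
bound only to $(1-\eta_{jk})q_{jk}$. As
$\eta_{jk}\omega_{jk}\leq1$, Lemma~\ref{fermi} yields
\[
 h_0[\phi]\geq q_0+\sum_{j<k}\eta_{jk}q_{jk}+(w(z)-C)\|\phi\|^2 .
\]
On the support of $\phi$ we have $w(x)\leq w(z)+C(1+\delta(x))$. By
\eqref{slow} and \eqref{entry},
\[
 h_1[\phi]\geq c\int\Big(\langle\nabla\phi,\Omega^{-1}\nabla\phi\rangle
 +\Phi|\phi|^2\Big)-C\int(1+\delta)|\phi|^2,
\]
with constants independent of $x^0$.

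This inequality extends to all $\phi\in C_c^\infty$ by \eqref{ims}.
Indeed, take a partition subordinate to unit balls with
$\sum|\nabla\chi_i|^2\leq C$, and note that
$\sum\chi_i\nabla\chi_i=0$ removes the cross terms on the right.
Finally, Lemma~\ref{geom} allows us to absorb $C\delta$ into
$c\Phi/2$ and a constant.
\end{proof}

\section{A scalar comparison kernel and the density of states}

We write $\|\cdot\|_r$ for the norm of $\CC_r$, and recall that
$\|T\|\leq\|T\|_r\leq\|T\|_1$ and $\|ST\|_1\leq\|S\|_2\|T\|_2$; see
\cite{SimTI}.

\subsection{Domination of the Dyson terms}
In this subsection $V_B\geq0$ is any continuous function, and
$V:\R^N\to\C^{d\times d}$ is measurable and polynomially bounded. We
put $w=\|V\|$, $h_\gamma=h_0-\gamma w$, $H_g=H_B+gV$ and
\[
 g_c=\sup\{\gamma\geq0:\ h_\gamma\text{ is bounded below}\}.
\]
For complex $g$ with $|g|<g_c$, the perturbation $gV$ has relative
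form bound less than one, and $H_g$ is defined as a sectorial form
sum.

Let $\mu^t_{x,y}$ be the conditional Wiener measure of $-\Delta$ on
paths $b$ from $x$ to $y$, and let
$\ud\tilde\mu^t_{x,y}=\exp[-\int_0^tV_B(b(s))\ud s]\ud\mu^t_{x,y}$.
By the scalar Feynman-Kac formula, the $k$th Dyson term $W_k(t)$ of
\cite[\S4]{BR} is the operator with kernel
\begin{equation}\label{terms}
 K_{t,k}(x,y)=(-1)^k\int\!\!\int_{0<s_1<\dots<s_k<t}
 V(b(s_1))\cdots V(b(s_k))\ud s\ud\tilde\mu^t_{x,y}.
\end{equation}
Therefore
\begin{equation}\label{dom}
 \|K_{t,k}(x,y)\|\leq p_{t,k}(x,y):=
 \frac1{k!}\int\Big(\int_0^tw(b(s))\ud s\Big)^k\ud\tilde\mu^t_{x,y}.
\end{equation}
Put $p^\gamma_t=\sum_k\gamma^kp_{t,k}$. The next proof uses monotone
approximation, which is classical for scalar potentials, cf.\
\cite{Voigt}.

\begin{lemma}\label{sum}
Let $h_\gamma$ be bounded below. Then $p_t^\gamma$ is the kernel of
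$e^{-h_\gamma t}$. Suppose that $|g|\leq\gamma$, and that either
$|g|<g_c$ or $gV$ is Hermitian. Then $\sum_kg^kW_k(t)\psi$ converges
unconditionally to $e^{-H_gt}\psi$ for all $\psi$ and $t>0$.
\end{lemma}

\begin{proof}
Let $h^\rho_\gamma$ and $H^\rho_g$ be the Dirichlet realizations in
the ball $|x|<\rho$, with their semigroups extended by zero. In the
ball the perturbations are bounded, so these semigroups are the sums
of their Dyson series. Their kernels are therefore $p^\gamma_t$ and
$\sum g^kK_{t,k}$, with the integrals restricted to paths that stay
in the ball.

The Dirichlet forms are restrictions of one closed sectorial form to
increasing subspaces whose union is a form core. By Galerkin
convergence, the resolvents converge strongly as $\rho\to\infty$. By
Cauchy's formula, so do the semigroups. Monotone convergence now
identifies the kernel of $e^{-h_\gamma t}$. Dominated convergence and
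\eqref{dom} then identify that of $e^{-H_gt}$ as $\sum g^kK_{t,k}$.

Finally, any sum of terms $g^kW_k(t)\psi$ with distinct indices
$k\geq n$ is bounded pointwise by
$\sum_{k\geq n}\gamma^k\int p_{t,k}(x,y)|\psi(y)|\ud y$. This tends
to zero in $L^2$, because it is dominated by
$e^{-h_\gamma t}|\psi|$.
\end{proof}

\subsection{Counting states along the valleys}
We return to the Minkowski model, with $V=V_F$. For $0<\ve\leq1$, let
$\CN_\ve(\lambda)$ be the dimension of the spectral subspace of
$H_{1-\ve}$ on singlets for the interval $(-\infty,\lambda]$. Note
that
\begin{equation}\label{compare}
 H_{1-\ve}\geq h_{1-\ve}=h_1+\ve w .
\end{equation}
We first show that a unit volume of $\ft$ carries a bounded number of
states, wherever it lies. The covering argument is the standard one
for slowly varying metrics \cite[\S1.4]{Hor}.

\begin{lemma}\label{count}
There are constants $C_1,C_2$ with the following property. Let
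$0<\ve\leq1$ and $\lambda\geq1$, and let $Y\subset\R^N$ be open and
$G$-invariant. Put
\[
 Y'=\{x\in Y:\ \Phi(x)+\ve w(x)\leq2C_1\lambda\}.
\]
Let $A$ be the set of those $z$ which occur in a normal form
$z+y\in Y'$, and let $A^+$ be its unit neighbourhood in $\ft$. Let
$\CL$ be a linear space of singlets, or of invariant scalar
functions, of class $C_c^\infty$. If all $\psi\in\CL$ vanish outside
$Y$ and satisfy $h_{1-\ve}[\psi]\leq\lambda\|\psi\|^2$, then
\[
 \dim\CL\leq C_2\,\lambda^{5N/4}\,|A^+| .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{coercive} we can choose $C_1$ so that, for
$\psi\in\CL$,
\begin{equation}\label{apriori}
 \int\langle\nabla\psi,\Omega^{-1}\nabla\psi\rangle
 +(\Phi+\ve w)|\psi|^2\leq C_1\lambda\|\psi\|^2 .
\end{equation}
Hence $\int_{Y'}|\psi|^2\geq\frac12\|\psi\|^2$. Let
$B(p,s)=\{x:|x-p|_p<s\}$, and fix $s\leq1/10$ for the moment. By
\eqref{slow}, the norms $|\cdot|_p$ and $|\cdot|_{p'}$ differ by at
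most a factor of two when $|p-p'|\leq1$.

Take a maximal $1$-separated subset $\{z^i\}$ of $A$. It has at most
$C|A^+|$ points. By Lemma~\ref{geom} and \eqref{entry}, every point
of $Y'$ is conjugate to a point of some $B(z^i,\rho)$, where
$\rho=C\lambda^{1/2}$. For $p$ in this ellipsoid,
$|\cdot|_p\leq(1+3\rho)^{1/2}|\cdot|_{z^i}$. It is therefore covered
by $C(\rho^{3/2}/s)^N$ ellipsoids $B(p,s)$. Let $\mathcal P$ be the
set of all their centres, for all $i$.

Among the ellipsoids $B(p,s)$ with $p\in G\cdot\mathcal P$, choose a
maximal disjoint family $B(p_l,s)$. The $B(p_l,5s)$ cover $Y'$. By a
comparison of volumes, no point lies in more than $24^N$ of them.

Suppose that $\psi\in\CL$ has mean zero on $B(p,5s)$ for each
$p\in\mathcal P$. By equivariance it has mean zero on each
$B(p_l,5s)$. Poincar\'e's inequality in the norms $|\cdot|_{p_l}$
gives
\[
 \tfrac12\|\psi\|^2\leq\int_{Y'}|\psi|^2\leq
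 Cs^2\int\langle\nabla\psi,\Omega^{-1}\nabla\psi\rangle
 \leq Cs^2\lambda\|\psi\|^2 .
\]
For $s=c\lambda^{-1/2}$ with $c$ small, this forces $\psi=0$. Thus
$\dim\CL\leq d\,\#\mathcal P\leq C_2\lambda^{5N/4}|A^+|$.
\end{proof}

Since $w$ is a norm, Lemma~\ref{geom} shows that $A$ lies in a ball
of radius $C\lambda/\ve$. Taking $Y=\R^N$, we obtain
\begin{equation}\label{rough}
 \CN_\ve(\lambda)\leq C\lambda^{\nu+5N/4}\,\ve^{-\nu},
 \qquad\lambda\geq1 .
\end{equation}
The same bound holds for $h_{1-\ve}$ on invariant scalar functions.

\medskip

To find the leading coefficient, we examine the region where the
$z_j$ are far apart. Let $\CD\subset\ft$ be the open cone on which
the first coordinates of $z_1,\dots,z_\kappa$ increase strictly. Up
to a null set, it is a fundamental domain for the permutations. Fix a
compact set $\CK\subset\CD$ and $L>1$, and let $Q\subset\ft$ be the
open cube of side $L-1$ centred at $0$. Set
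\[
 R=1/\ve,\qquad r=R^{-1/5}.
\]
For $\zeta\in\CK$, let $E_\zeta$ be the space of those $y$ with
$y_{jj}=0$ and $(\zeta_j-\zeta_k)\cdot y_{jk}=0$ for all $j,k$.
Define the flat slice
\[
 \Sigma_\zeta=\{R\zeta+u+y:\ u\in Q,\ y\in E_\zeta,\ |y|<r\}.
\]
The stabilizer of $\zeta$ is $\T$, and $\ft\oplus E_\zeta$ is the
normal space to its orbit. By scaling, the orbit of $R\zeta$ has a
tubular neighbourhood of radius $cR$, uniformly on $\CK$. So, for
large $R$, the set $G\cdot\Sigma_\zeta$ is open, and the singlets on
it correspond by restriction to the $\T$-equivariant functions on
$\Sigma_\zeta$. We fix a smooth function
$\beta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$
on $[\frac34,\infty)$.

\begin{lemma}\label{cell}
Let $e_1\leq e_2\leq\dots$ be the Dirichlet eigenvalues of $-\Delta$
on $L^2(Q;\C^{d_0})$. For each $l$, the $l$th Dirichlet eigenvalue of
$H_{1-\ve}$ on singlets in $G\cdot\Sigma_\zeta$ tends to
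$e_l+w(\zeta)$ as $\ve\to0$, uniformly for $\zeta\in\CK$.
\end{lemma}

\begin{proof}
Here constants may depend on $\CK$ and $L$. Put $z^0=R\zeta$ and
$z=z^0+u$.

\underline{Step 1}: reduction to the slice. Split the gradient of a
singlet $\psi$ into its components $\nabla_\Sigma\psi$ along the
slice and $\nabla_\perp\psi$ normal to it. The normal directions are
the vectors $i[\xi,z^0]$ with $\xi\in\fg$ off-diagonal, and these
have length at least $cR|\xi|$. By equivariance, the derivative of
$\psi$ along $i[\xi,x]$ is at most $C|\xi||\psi|$. Since
$|x-z^0|\leq C$ on the slice, for large $R$ we obtain
\begin{equation}\label{gauss}
 |\nabla_\perp\psi|\leq CR^{-1}\big(|\psi|+|\nabla_\Sigma\psi|\big).
\end{equation}

Invariant functions are integrated over the slice with a density
$J>0$. Up to a constant factor, $J$ is a smooth function of $\zeta$
and $(u+y)/R$. Thus $\Delta_\Sigma J^{1/2}=O(R^{-2})J^{1/2}$. For
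$\phi=J^{1/2}\psi|_\Sigma$, integration by parts gives
\[
 \|\psi\|=\|\phi\|,\qquad
 \|\nabla\psi\|^2=\|\nabla_u\phi\|^2+\|\nabla_y\phi\|^2
 +O(R^{-2})\|\phi\|^2+\mathcal E,
\]
where $0\leq\mathcal E\leq CR^{-2}(\|\phi\|^2+\|\nabla\phi\|^2)$.

Let $\omega(z)$ be the operator on $E_\zeta$ that multiplies $y_{jk}$
by $\omega_{jk}(z)$. Its trace is $w(z)$. By \eqref{expand} and the
linearity of $V_F$,
\begin{gather*}
 V_B(z+y)=|\omega(z)y|^2+O(Rr|y|^2),\\
 V_F(z+y)=V_F(z)+O(r),\qquad \ve w(z)=w(\zeta)+O(\ve).
\end{gather*}
Completing the square in $y$, we find
\begin{equation}\label{slice}
\begin{aligned}
 H_{1-\ve}[\psi]={}&\|\nabla_u\phi\|^2+w(\zeta)\|\phi\|^2
 +\|(\nabla_y+\omega(z)y)\phi\|^2\\
 &+(1-\ve)\big\langle\phi,(V_F(z)+w(z))\phi\big\rangle\\
 &+\mathcal E+O(r)\big(\|\phi\|^2+R\|y\phi\|^2\big).
\end{aligned}
\end{equation}
By Lemma~\ref{fermi}, and since $P$ is smooth on $\CD$ and
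homogeneous of degree zero,
\begin{equation}\label{freeze}
\begin{gathered}
 V_F(z)+w(z)\asymp R\,(1-P(z)),\\
 \|P(z)-P(z^0)\|\leq C/R,\qquad\|\omega(z)-\omega(z^0)\|\leq C .
\end{gathered}
\end{equation}

\smallskip
\underline{Step 2}: the lower bound. Extend $\phi$ by zero to all
$y\in E_\zeta$, and put $a=\nabla_y+\omega(z^0)y$. Then
\begin{gather*}
 \|(\nabla_y+\omega(z)y)\phi\|^2\geq\tfrac12\|a\phi\|^2-C\|y\phi\|^2,\\
 R\|y\phi\|^2\leq C\big(\|\phi\|^2+R^{-1}\|a\phi\|^2\big).
\end{gather*}
The oscillator $a^*a$ has ground state
$\phi_0(y)=\exp[-\langle y,\omega(z^0)y\rangle/2]$ and a gap of at
least $cR$. Let $\Pi$ be the product of $P(z^0)$ and the orthogonal
projection onto $\phi_0$. It has rank $d_0$ in
$L^2(E_\zeta;\C^d)$ and does not depend on $u$. From \eqref{slice}
and \eqref{freeze},
\[
 H_{1-\ve}[\psi]\geq\|\nabla_u\Pi\phi\|^2+cR\|(1-\Pi)\phi\|^2
 +(w(\zeta)-Cr)\|\phi\|^2 .
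\]
By the min-max principle, the $l$th eigenvalue is at least
$\min(e_l,cR)+w(\zeta)-Cr$.

\smallskip
\underline{Step 3}: the upper bound. Take
$\phi=f(u)\beta(|y|/r)\phi_0(y)$, where $f$ lies in the span of the
first $l$ Dirichlet eigenfunctions of $Q$ with values in
$\operatorname{Ran}P(z^0)$. By Lemma~\ref{fermi}, $\phi$ is
$\T$-equivariant. Since $Rr^2=R^{3/5}$, the cutoff produces errors
smaller than any power of $1/R$. Moreover
$\|y\phi\|^2=O(R^{-1})\|\phi\|^2$ and
$\|\nabla\phi\|^2=O(R)\|\phi\|^2$. By \eqref{freeze}, all the terms
of \eqref{slice} after the first two are $O(r)\|\phi\|^2$. The $l$th
eigenvalue is therefore at most $e_l+w(\zeta)+O(r)$.
\end{proof}

\begin{lemma}\label{weyl}
For every $\lambda\in\R$,
\[
 \lim_{\ve\to0}\ve^\nu\CN_\ve(\lambda)=\frac{d_0}{\kappa!\,(2\pi)^\nu}
 \Big|\{(z,\xi)\in\ft\times\ft:\ |\xi|^2+w(z)\leq\lambda\}\Big| .
\]
\end{lemma}

\begin{proof}
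Let $B\subset\ft$ be a large open ball about $0$, depending only on
$\lambda$. We require that it contain $\{w\leq|\lambda|+2\}$, and
also $\ve A^+$ for all the sets $A$ of Lemma~\ref{count} at energy
$|\lambda|+2$. Fix $0<\tau<1/8$. Choose a finite union of closed
cubes $\CK\subset B\cap\CD$ with $|(B\cap\CD)\setminus\CK|<\tau$. We
shall let $\ve\to0$, then $L\to\infty$, and finally $\tau\to0$.

\smallskip
\underline{Step 1}: the lower bound. Let $z^i$, $i\geq1$, be the
points of the lattice $L\mathbb Z^\nu$ that lie in $R\CK$, and put
$\Sigma_i=\Sigma_{\ve z^i}$. For $z,z'\in\ft$ we have
$\langle z,U\cdot z'\rangle=\sum|U_{jk}|^2\,z_j\cdot z'_k$.
Birkhoff's theorem on doubly stochastic matrices then gives
\begin{equation}\label{orbits}
 \operatorname{dist}(G\cdot z,G\cdot z')=\min_\pi|z-\pi z'|,
\end{equation}
where $\pi$ runs over the permutations. As $\CK$ is at a positive
distance from its other permuted copies, the tubes $G\cdot\Sigma_i$
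are disjoint for small $\ve$. Let $\CN^i$ be their Dirichlet counting
functions on singlets. Then
$\CN_\ve(\lambda)\geq\sum_i\CN^i(\lambda)$.

Uniformly for bounded $\mu$, the number of $e_l\leq\mu$ is
\[
 d_0(L/2\pi)^\nu\,\big|\{\xi:|\xi|^2\leq\mu\}\big|+O(L^{\nu-1}).
\]
By Lemma~\ref{cell}, $\ve^\nu\sum_i\CN^i(\lambda)$ is therefore a
Riemann sum of mesh $\ve L$ over $\CK$, up to errors that vanish in
our limits. It tends to the right side of the lemma. So does
$\ve^\nu\sum_i\CN^i(\lambda+\tau)$.

\smallskip
\underline{Step 2}: localization. Choose
$f\in C_c^\infty((-\frac12,\frac12)^\nu)$ with $0\leq f\leq1$ and
$f=1$ on the concentric cube of side $1-\tau$. For large $L$, the
formula
\[
 \vartheta_i(z^i+u+y)=\tfrac\pi2\,f(u/L)\,\beta(|y|/r)
\]
defines a smooth invariant function supported in $G\cdot\Sigma_i$.
Put $\chi_i=\sin\vartheta_i$ and $\chi_0=\cos\sum_i\vartheta_i$, so
that $\sum_{i\geq0}\chi_i^2=1$.

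If $y\in E_{\ve z^i}$ and $u,y$ remain bounded as $R\to\infty$, then
\eqref{expand} gives $|F|\geq cR|y|$, while $\Omega\leq CR$. Hence
\begin{equation}\label{thin}
 \Phi(z^i+u+y)\geq cR|y|^2 .
\end{equation}
By \eqref{gauss}, \eqref{thin} and $r^{-4}=Rr$, on $\Sigma_i$ we have
\[
 |\nabla\vartheta_i|^2\leq C_fL^{-2}+CR^{-2}+Cr^{-4}|y|^2
 \leq C_fL^{-2}+Cr(1+\Phi),
\]
where $C_f$ depends only on $f$. Also
$\sum_{i\geq0}|\nabla\chi_i|^2=\sum_{i\geq1}|\nabla\vartheta_i|^2$.

Let $H_{1-\ve}[\psi]\leq\lambda\|\psi\|^2$. Lemma~\ref{coercive} and
\eqref{compare} bound $\int\Phi|\psi|^2$ by $C_\lambda\|\psi\|^2$.
For large $L$ and small $\ve$, formula \eqref{ims} thus gives
$\sum_{i\geq0}H_{1-\ve}[\chi_i\psi]\leq(\lambda+\tau)\|\psi\|^2$. The
map $\psi\mapsto(\chi_i\psi)$ is an isometry. By the min-max
principle and Lemma~\ref{count}, applied with $Y=\{\chi_0\neq0\}$ at
energy $|\lambda|+2$,
\begin{equation}\label{upper}
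 \CN_\ve(\lambda)\leq\sum_{i\geq1}\CN^i(\lambda+\tau)+C_\lambda|A^+| .
\end{equation}
Here $C_\lambda$ is independent of $\CK$, $L$ and $\tau$.

\smallskip
\underline{Step 3}: the remainder. We claim that, for small $\ve$,
the set $A$ misses the cube of side $(1-\tau)L-2$ centred at each
$z^i$. Suppose that $z$ lies in this cube and is a nearest point of
$\CZ$ to some $x\in Y'$. By Lemma~\ref{geom}, $|x-z^i|$ is bounded
independently of $\ve$. Replace $x$ by its conjugate nearest to
$z^i$. This has the form $z^i+u+y$, with $u\in\ft$ and
$y\in E_{\ve z^i}$ bounded.

Since $\Phi(x)$ is bounded, \eqref{thin} gives
$|y|\leq CR^{-1/2}<r/2$. Since $\delta(x)\leq|y|$, the orbits of $z$
and of $z^i+u$ are at distance at most $2|y|$. By \eqref{orbits},
$|z-z^i-u|<1$. Hence $f(u/L)=1$ and $\chi_0(x)=0$, contrary to
$x\in Y$. This proves the claim.

The set $A$ is invariant under permutations. So, for $L>1/\tau$,
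\[
 \limsup_{\ve\to0}\ve^\nu|A^+|
 \leq|B|-\kappa!\,|\CK|\,(1-\tau-4/L)^\nu\leq C_\lambda\tau .
\]
Together with \eqref{upper} and Step~1, this completes the proof.
\end{proof}

\section{The Dyson expansion up to the critical coupling}

We begin in the general setting of Section~3.1.

\begin{theorem}\label{general}
Assume that $e^{-h_0t}\in\CC_1$ for all $t>0$.

\noindent\textup{(a)} If $0<\gamma<g_c$ and $t>0$, then
\begin{equation}\label{tracebound}
 \|W_k(t)\|_1\leq d\,\gamma^{-k}\Tr e^{-h_\gamma t}<\infty .
\end{equation}
Hence $e^{-H_gt}=\sum_kg^kW_k(t)$ for all complex $g$ with
$|g|<g_c$, with absolute convergence in trace norm.

\noindent\textup{(b)} Let $V$ be Hermitian and Lipschitz, and let
$g>0$. The following are equivalent.
\begin{itemize}
\item[(i)] Both $H_g$ and $H_{-g}$ are bounded below on $C_c^\infty$.
\item[(ii)] The scalar operator $h_g$ is bounded below.
\item[(iii)] For all $t>0$, both series $\sum_k(\pm g)^kW_k(t)$
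converge strongly and unconditionally.
\item[(iv)] For some $t>0$, the partial sums of both series are
bounded in operator norm.
\end{itemize}
In that case the sums are $e^{-H_{\pm g}t}$. For every $t>0$, the
radius of convergence of the Dyson series is exactly $g_c$, both in
operator norm and in every $\CC_r$.
\end{theorem}

\begin{proof}
\underline{Step 1}: part (a). Choose $\gamma<\gamma'<g_c$. Then
\[
 h_\gamma=(1-\gamma/\gamma')h_0+(\gamma/\gamma')h_{\gamma'}
 \geq(1-\gamma/\gamma')h_0-C,
\]
so that $e^{-h_\gamma t}\in\CC_1$. Cutting the paths in \eqref{terms}
at time $t/2$ gives $W_k(t)=\sum_{l=0}^kW_l(t/2)W_{k-l}(t/2)$. By the
Cauchy-Schwarz inequality, \eqref{dom} and the positivity of the
$p_{t/2,l}$,
\begin{align*}
 \gamma^k\|W_k(t)\|_1&\leq\sum_l\gamma^{2l}\|W_l(t/2)\|_2^2
 \leq d\sum_l\iint(\gamma^lp_{t/2,l})^2\\
 &\leq d\iint(p^\gamma_{t/2})^2=d\,\Tr e^{-h_\gamma t}.
\end{align*}
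Lemma~\ref{sum} identifies the sum of the series.

\smallskip
\underline{Step 2}: (i) implies (ii). Let $\phi$ be a scalar function
supported in the unit ball about $x^0$. There are a unit vector
$v\in\C^d$ and a choice of sign such that $\pm V(x^0)v=-w(x^0)v$. If
$\ell$ is the Lipschitz constant of $V$, then
\[
 h_g[\phi]\geq H_{\pm g}[\phi v]-2g\ell\|\phi\|^2\geq-C\|\phi\|^2,
\]
with $C$ independent of $x^0$. Formula \eqref{ims} extends this to
all $\phi\in C_c^\infty$, with a larger constant.

\smallskip
\underline{Step 3}: the other implications. By Lemma~\ref{sum}, (ii)
implies (iii) and identifies the sums. By the uniform boundedness
principle, (iii) implies (iv).

Assume (iv), with bound $C$. The function $w$ grows at most linearly,
and the maximum of a Brownian bridge has Gaussian tails. Hence
$p^g_t$ is locally bounded. For a unit vector $\psi\in C_c^\infty$,
dominated convergence and Jensen's inequality give
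\[
 C\geq\sum_k(\pm g)^k\langle\psi,W_k(t)\psi\rangle
 =\lim_{\rho\to\infty}\langle\psi,e^{-H^\rho_{\pm g}t}\psi\rangle
 \geq e^{-tH_{\pm g}[\psi]} .
\]
This is (i). Finally, (iv) fails for every $g>g_c$, so the radius of
convergence is at most $g_c$. By (a), it is at least $g_c$.
\end{proof}

\begin{corollary}\label{csnw}
Let $V_B$ be the CSNW potential, and let
$\|V(x)\|\leq a(1+|x|^\alpha)$. If $0\leq\alpha<2$, then $g_c=\infty$
and
\[
 \|W_k(t)\|_1\leq C_t^k\,k^{-(1-\alpha/2)k},\qquad k\geq1,\ t>0.
\]
If $\alpha=2$, the series converges in trace norm for $|g|<M/a$. For
$V=-|x|^\alpha\mathbb I$, it fails to converge strongly when
$\alpha=2$ and $g$ is large, and when $\alpha>2$ and $g>0$.
\end{corollary}

\begin{proof}
By \eqref{wind}, $e^{-h_0t}\in\CC_1$. If $\alpha<2$ and
$\gamma\geq1$, then $h_\gamma\geq\frac12h_0-C\gamma^{2/(2-\alpha)}$.
Take $\gamma=k^{1-\alpha/2}$ in \eqref{tracebound}. If $\alpha=2$,
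then $h_{M/a}\geq-M$.

In the last two cases, test functions in the balls $|x-Re|<1$ show
that $h_g$ is unbounded below. Hence $\|e^{-h^\rho_gt}\|\to\infty$ as
$\rho\to\infty$. The kernels of the partial sums increase to
$p^g_t\,\mathbb I$, and $p^g_t$ dominates the kernel of every
$e^{-h_g^\rho t}$. So the partial sums are not bounded in norm.
\end{proof}

We now turn to the Minkowski model. Put
$S_n(t)=\sum_{k=0}^nW_k(t)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and
\[
 v_\kappa=\Big|\Big\{z\in\ft:\ 16\sum_{j<k}|z_j-z_k|\leq1\Big\}\Big| .
\]
For instance, $v_2$ is the volume of a ball of radius $1/(16\sqrt2)$
in $\R^9$.

\begin{theorem}\label{mink}
Consider the $SU(\kappa)$ regularized supermembrane on Minkowski
space, with all operators restricted to singlets. Let
$\nu=9(\kappa-1)$ and $t>0$.
\begin{itemize}
\item[(a)] The series $\sum_kg^kW_k(t)$ has radius of convergence
exactly $1$, both in operator norm and in every $\CC_r$.
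\item[(b)] At $g=1$ it converges strongly and unconditionally to
$e^{-Ht}$, although $\|e^{-Ht}-S_n(t)\|\geq1$ for all $n$.
\item[(c)] For $s\geq0$, $\langle x\rangle^{-s}S_n(t)$ converges to
$\langle x\rangle^{-s}e^{-Ht}$ in $\CC_2$ if and only if $s>\nu/2$.
\item[(d)] We have
\[
 \lim_{n\to\infty}\frac{\Tr S_n(t)}{n^\nu}
 =\lim_{g\uparrow1}\frac{(1-g)^\nu}{\nu!}\Tr e^{-H_gt}
 =\frac{2^{8(\kappa-1)}\,v_\kappa}
 {\kappa!\,(4\pi)^{\nu/2}\,t^{3\nu/2}} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
\underline{Step 1}: parts (a) and (b). By Lemma~\ref{coercive}, $h_1$
is bounded below. Thus $g_c\geq1$ and
$h_0\geq\frac12(-\Delta+w)-C$. Since $w$ is a norm,
$e^{-h_0t}\in\CC_1$. Theorem~\ref{general} now gives convergence in
trace norm for $|g|<1$, and strong unconditional convergence at
$g=1$. Both hold on the whole of $L^2(\R^N;\C^d)$, and they restrict
to singlets because the $W_k(t)$ commute with $G$.

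On singlets, $H$ has spectrum $[0,\infty)$ by \cite{dWLN}. Hence
$e^{-Ht}$ is at distance $1$ from the compact operators. As $S_n(t)$
is compact, (a) and (b) follow.

\smallskip
\underline{Step 2}: the second limit in (d). Put
$Z(g)=\Tr e^{-H_gt}$, so that
\[
 Z(1-\ve)=t\int e^{-\lambda t}\CN_\ve(\lambda)\ud\lambda .
\]
The operators $H_{1-\ve}$ have a common lower bound. By
\eqref{rough}, Lemma~\ref{weyl} and dominated convergence,
\[
 \ve^\nu Z(1-\ve)\to\frac{d_0}{\kappa!\,(2\pi)^\nu}
 \iint e^{-t(|\xi|^2+w(z))}\ud\xi\ud z
 =\frac{d_0}{\kappa!}\,\frac{\nu!\,v_\kappa\,t^{-\nu}}{(4\pi t)^{\nu/2}} .
\]

\smallskip
\underline{Step 3}: the first limit in (d). For $|g|<1$ we have
$Z(g)=\sum_kg^k\Tr W_k(t)$. We claim that all the coefficients are
non-negative. The reflection $x\mapsto-x$ preserves $H_B$ and the
singlets and reverses the sign of $V_F$, so the odd coefficients
vanish.

For the even ones we use Stahl's theorem \cite{Stahl}: if $A$ and $B$
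are Hermitian matrices and $B\geq0$, then $g\mapsto\Tr e^{A-gB}$ is
the Laplace transform of a positive measure of compact support.
Adding a multiple of the identity to $B$ only translates the measure,
so the condition $B\geq0$ may be dropped.

Let $Z_m(g)$ be the heat trace of the compression of $H_g$ to the
first $m$ singlet eigenvectors of $H_B$. By Stahl's theorem, the even
Taylor coefficients of $Z_m$ are non-negative and
$|Z_m(g)|\leq Z_m(\operatorname{Re}g)$. By the Rayleigh-Ritz
principle, $Z_m(g)$ increases to $Z(g)$ for $-1<g<1$. Vitali's
theorem then gives convergence of the Taylor coefficients, and the
claim follows.

The Tauberian theorem of Hardy, Littlewood and Karamata
\cite[\S XIII.5]{Feller} states that if $a_k\geq0$ and
$\sum a_kg^k\sim C(1-g)^{-\nu}$ as $g\uparrow1$, then
$\sum_{k\leq n}a_k\sim Cn^\nu/\nu!$. With Step~2, this proves (d).

\smallskip
\underline{Step 4}: sufficiency in (c). From here on, constants may
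depend on $t$. On singlets, $W_k(t)$ has kernel
$\int_GK_{t,k}(x,U\cdot y)\sigma(U)\ud U$. By \eqref{dom}, the sum
over $k$ of the norms of these kernels is at most
\[
 \bar p_t(x,y)=\int_Gp^1_t(x,U\cdot y)\ud U .
\]
Moreover $\int\bar p_t(x,y)^2\ud y=\bar p_{2t}(x,x)$. By dominated
convergence, it suffices to show that
$\langle x\rangle^{-2s}\bar p_{2t}(x,x)$ is integrable. For
$s>\nu/2$, this follows by summation over dyadic shells from
\begin{equation}\label{local}
 \int_{|x|\leq R}\bar p_{2t}(x,x)\ud x\leq CR^\nu,\qquad R\geq1 .
\end{equation}

To prove \eqref{local}, we divide the paths from $x$ to $U\cdot x$
into two classes. On those with $\max|b|\leq2R$ we have
$R^{-1}\int_0^{2t}w(b(s))\ud s\leq C$. Their contribution is
therefore at most a constant times the trace of $e^{-2th_{1-1/R}}$ on
invariant functions. This trace is $O(R^\nu)$, by the scalar version
of \eqref{rough}.

A path with $\max|b|=m\geq2R$ has weight at most $e^{Cm}$. Since both
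endpoints lie in $|x|\leq R$, the paths that reach radius $m$ have
Wiener measure at most $Ce^{-cm^2}$. So the second class contributes
at most $CR^Ne^{-cR^2}$, and \eqref{local} follows.

\smallskip
\underline{Step 5}: necessity in (c). Convergence for some
$s\leq\nu/2$ would imply that
$\langle x\rangle^{-\nu/2}e^{-Ht}\in\CC_2$. The functions
$(\ve\langle x\rangle)^{\nu/2}e^{-\ve tw}$ are uniformly bounded and
tend to zero pointwise as $\ve\to0$. Hence
$\ve^\nu\|e^{-\ve tw}e^{-Ht}\|_2^2\to0$.

On the other hand, \eqref{compare} gives $\ve w\leq H_{1-\ve}+C$, so
that
\[
 H+\ve w\leq H_{1-\ve}+2\ve w\leq3H_{1-\ve}+C .
\]
By the Golden-Thompson inequality \cite[Chapter~8]{SimTI} and Step~2,
\[
 \|e^{-\ve tw}e^{-Ht}\|_2^2\geq\Tr e^{-2t(H+\ve w)}
 \geq c\Tr e^{-6tH_{1-\ve}}\geq c\,\ve^{-\nu}
\]
for small $\ve$. This contradiction completes the proof.
\end{proof}

\section{A Feynman-Kac formula without winding}

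Without winding, the full potential $V_S=V_B\otimes\mathbb I+V_F$ is
unbounded below, and the Trotter product argument of
\cite[\S5.1]{BR} is not available. For scalar potentials whose
negative part grows less than quadratically, Simon \cite{Sim00}
proved a Feynman-Kac formula between compactly supported states. The
next statement holds for the matrix potential $V_S$ and for all
states. It also shows that taking the norm inside the path integral
costs at most a factor $e^{Ct}$, uniformly along the valleys. In the
ordered exponential, earlier times stand to the left.

\begin{corollary}\label{fk}
For the Minkowski model and every $t>0$, the operator $e^{-Ht}$ on
$L^2(\R^N;\C^d)$ has kernel
\begin{align*}
 K_t(x,y)&=\int\exp_{\mathrm{ord}}\Big[-\int_0^tV_S(b(s))\ud s\Big]
 \ud\mu^t_{x,y}\\
 &=\int\exp_{\mathrm{ord}}\Big[-\int_0^tV_F(b(s))\ud s\Big]
 \ud\tilde\mu^t_{x,y}.
\end{align*}
Both integrals converge absolutely for all $x,y$. If the integrands
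are replaced by their norms, the resulting kernel defines an operator
on $L^2(\R^N)$ of norm at most $e^{Ct}$, where $C$ depends only on
$\kappa$. The heat kernel on singlets is
$\int_GK_t(x,U\cdot y)\sigma(U)\ud U$.
\end{corollary}

\begin{proof}
The two integrals agree because $V_B$ is scalar. On each path, the
second integrand is the sum over $k$ of the integrands in
\eqref{terms}. The sum of their norms is at most
$\exp\int_0^tw(b(s))\ud s$. The integral of this majorant is
$p^1_t(x,y)$, which is finite because $w$ grows linearly. Hence the
path integral equals $\sum_kK_{t,k}(x,y)$. By Lemmas~\ref{coercive}
and~\ref{sum}, this is the kernel of $e^{-Ht}$, and $p^1_t$ is the
kernel of $e^{-h_1t}$ with $h_1\geq-C$. The last formula follows by
composing with the projection onto singlets.
\end{proof}

\section*{Conclusion}
For Hermitian Lipschitz perturbations, the Dyson series is governed
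exactly by the scalar operator obtained on replacing the perturbation
by minus its norm. With winding, the critical coupling of the
fermionic potential is infinite and the series converges in trace
norm. Without winding, the critical coupling is the supersymmetric
one. The series and the path integral still represent the heat kernel
there, and the divergence of the trace is that of a free
supergraviton gas.

All our results are for fixed $\kappa$. The constant in
Lemma~\ref{geom} comes from a compactness argument and we have no
control of its growth, so the limit $\kappa\to\infty$ remains open.

\end{document}
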